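\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ndef}{\bar N_{\rm def}}

\begin{document}

\title{Exact mapping of the renormalization flow of the random quantum Potts model onto an Ising flow in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Strong Disorder Renormalization Group of the random $q$-state quantum Potts model is analyzed exactly, with the maximum rule, on an arbitrary lattice. For every $q$ and every strength of the power-law disorder, the clusters, magnetic moments and excitation energies are proved to have the same joint distribution as those of a random Ising model, up to a factor $q/2$ in the energies. This Ising model has the same exchange couplings, and its transverse fields differ from independent ones only at a set of defects. The mean number of defects generated below the energy $e^{-\Gamma}$ is smaller, by a factor ${\cal O}(\Gamma^{-1/2})$, than the mean number of clusters at the energy $e^{-\Gamma/2}$. At an Infinite Disorder Fixed Point, the scaling regime of a sample of size $L$ therefore obeys the Ising rules, up to an error ${\cal O}(L^{-\psi/2})$ on the probability of any event. This proves the irrelevance of $q$, for which the evidence in 2D and 3D was numerical or heuristic. Super-universality is thereby reduced to the universality of the Ising fixed point itself, which is not proved here.
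\end{abstract}
\maketitle

\section{Introduction}

The low-energy properties of strongly disordered quantum ferromagnets can be computed by eliminating the largest term of the Hamiltonian again and again. With this Strong Disorder Renormalization Group (SDRG)~\cite{MDH}, Fisher showed that the random transverse-field Ising chain flows at criticality to an Infinite Disorder Fixed Point (IDFP)~\cite{Fisher}. Such a fixed point has three exponents. The logarithm of the gap scales as $-L^\psi$, the magnetic moment of a cluster scales as $L^{d_f}$, and the correlation length diverges with an exponent $\nu$. Senthil and Majumdar found that the number of states of the Potts chain enters the flow equations only through a constant $\ln(q/2)$, which disappears at the IDFP~\cite{SM}. They asked whether the same is true in higher dimensions.

For $d\ge 2$, the decimations change the graph and correlate the couplings, and no closed flow equation is known. The Ising IDFP has been studied numerically~\cite{Motrunich,KI1,KI2,Pandey}. Motrunich {\sl et al.} argued that it should also govern the Potts model, since a constant is negligible in comparison with infinitely broad logarithmic couplings~\cite{Motrunich}. Kang {\sl et al.} supported this super-universality by Monte Carlo simulations for $q=2$ and $3$ in two dimensions~\cite{Kang}. Anfray and Chatelain ran the SDRG in two and three dimensions up to $q=50$~\cite{AC1}, and later for the clock model~\cite{AC2}. Their effective Potts exponents depend on $q$ at small sizes and come closer at large sizes, although a spread remains for $\psi$ in 3D.

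Two effects are left uncontrolled by the argument of Ref.~\cite{Motrunich}. First, the constant accumulates. A cluster of $L^{d_f}$ spins has received it $L^{d_f}$ times, while its logarithmic field is only of order $L^\psi$. Second, an arbitrarily small shift can exchange two nearly equal couplings and thus change the graph for the rest of the flow. To bound the frequency of such events, one needs information on the joint distribution of the renormalized couplings.

In this work, both effects are controlled, for all $q$ and on all lattices. The Potts flow is shown to be equal in distribution to an Ising flow with defects, and the number of defects is bounded scale by scale. No assumption on the existence of a fixed point is needed for this. The model and the main theorem are presented in section II. Section III gives a condition under which a Potts flow can be reordered into an Ising flow. The distribution of the renormalized fields is studied in section IV, where an exact $q$-independent sum rule is also derived. The main theorem is proved in section V, and its consequences for the critical behavior are drawn in section VI.

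\section{Potts model and decimation rules}

\subsection{Hamiltonian and disorder}

Let $(V,E)$ be any finite graph, with a $q$-state spin $s_i$ on each site. The Hamiltonian is
\begin{equation}
H=-\sum_{(i,j)\in E}J_{ij}\,\delta_{s_i,s_j}-\sum_{i\in V}h_i\Pi_i ,
\end{equation}
where $\Pi_i$ projects the spin $i$ onto the uniform superposition of its $q$ states. As in Ref.~\cite{AC1}, the fields are independent, with a density proportional to $h^{-\Delta}$ on $(0,h_{\max})$, where $\Delta<1$. The control parameter is $\theta=\ln h_{\max}$.

The exchange couplings may have any joint distribution independent of the fields, provided that $0\le J_{ij}\le h_{\max}$. This includes all the critical points of Ref.~\cite{AC1}, for which $J_{ij}\le 1$ and $\theta_c>0$. The proofs are written for fixed $J_{ij}$, and the results can then be averaged. We use the notations
\begin{equation}
r_i=-\ln h_i,\quad d_{ij}=-\ln J_{ij},\quad \kappa=\frac q2,\quad c=\ln\kappa,\quad D=\frac1{1-\Delta},\quad g=\frac cD .
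\end{equation}
The variables $r_i+\theta$ are exponential with mean $D$. For brevity, $r$ and $d$ are also called fields and bonds. An absent bond has $d=+\infty$.

\subsection{SDRG rules}

A cluster is a set of sites, and its magnetic moment is its number of sites. Initially each site is a cluster. At each step, the smallest of all fields and bonds is selected. Its value is called the \emph{level} of the step. With the maximum rule, the two possible steps are~\cite{SM,KI2,AC1}:
\begin{itemize}
\item \emph{Merging.} If the smallest value is a bond $d_{AB}=\delta$, the clusters $A$ and $B$ are replaced by $A\cup B$, with
\begin{equation}
r_{A\cup B}=r_A+r_B-\delta+c,\qquad d_{A\cup B,X}=\min(d_{AX},d_{BX}).
\label{merge}
\end{equation}
\item \emph{Decimation.} If it is a field $r_C$, the cluster $C$ is removed and
\begin{equation}
d_{XY}\to\min(d_{XY},\;d_{XC}+d_{CY}-r_C+c).
\label{decim}
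\end{equation}
The excitation energy of $C$ is $e^{-r_C}$.
\end{itemize}
The Ising rules correspond to $c=0$. Since $c\ge0$, the levels never decrease. The flow starts at the level $-\theta$ and is continued until no cluster is left. We denote by $N(\Gamma)$ the number of clusters remaining after all steps of level at most $\Gamma$, and by $\bar N(\Gamma)$ its average.

The \emph{record} of the flow consists of the list of mergings and the list of decimated clusters, each with its level. It determines all magnetic moments and excitation energies, in particular those of the last decimated cluster, from which $d_f$ and $\psi$ are measured. Mergings at equal levels can be performed in any order, and the resulting records are identified. Coincidences involving a field have probability zero, by Lemma~\ref{indep} below.

\subsection{Main result}

\begin{theorem}\label{main}
For every finite graph and every $q>2$, one can construct, jointly with the independent fields $h_i$, random numbers $x_i\ge0$ with the following properties.

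(a) Apply the Ising SDRG to the couplings $J_{ij}$ and the fields
\begin{equation}
\tilde h_i=\kappa\,h_i\,e^{-x_i},
\label{fields}
\end{equation}
and divide the excitation energies by $\kappa$. The resulting record has exactly the distribution of the record of the $q$-state Potts model.

(b) The $x_i$ are sums of increments, called defects. Each defect is created at a merging and is placed on one site of the two clusters involved. It depends only on the past of these two clusters, on the level of the merging, and on independent auxiliary random numbers.

(c) The mean total number of defects is at most $4g|V|$. For all $-\theta\le\Gamma_0<\Gamma$, the mean number of defects created at levels above $\Gamma$ satisfies
\begin{equation}
\Ndef(\Gamma)\le 12\,g\sqrt{1+g}\;\sqrt{\frac{D}{\Gamma-\Gamma_0}}\;\bar N(\Gamma_0).
\label{bound}
\end{equation}
\end{theorem}

The factor $\kappa$ in Eq.~(\ref{fields}) only shifts $\theta$. All the remaining dependence on $q$ is carried by the defects. The constant in Eq.~(\ref{bound}) does not depend on the dimension, on the size of the lattice, or on the distance to the critical point.

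\section{Reordering of the decimations}

It is known that the steps of the SDRG need not be performed in the order of their levels. This is the basis of the fast algorithms of Refs.~\cite{KI1,KI2,AC1}. The same idea is used here to compare two different sets of rules. The lemma allows for a modified field rule, which will be needed in section V.

\begin{lemma}\label{reorder}
Consider a flow in which the steps are selected and the bonds are updated as in the Potts SDRG, while a merging at level $\delta$ gives the new cluster some field $r>\delta$. Let $\rho_i$ be real numbers, extended to all clusters of this flow by
\begin{equation}
\rho_{A\cup B}=\rho_A+\rho_B-\delta .
\label{rho}
\end{equation}
Assume that

(i) $\rho_A>\delta$ whenever $A$ takes part in a merging at level $\delta$;

(ii) $\rho_C=r_C-c$ whenever $C$ is decimated.

\noindent Then the Ising SDRG applied to $(\rho_i,d_{ij})$ performs the same mergings at the same levels, and decimates the same clusters at the levels $r_C-c$.
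\end{lemma}

\begin{proof}
Assign to each step an Ising level, equal to $\delta$ for a merging and to $\rho_C$ for the decimation of $C$. Execute the steps in their original order, but with the Ising formulas and the fields $\rho$. By (ii) and Eq.~(\ref{decim}), the bonds are at every stage those of the original flow. Hence:
\begin{center}
$(*)$ the Ising level of each step does not exceed any bond present at that step.
\end{center}

We now sort the steps by Ising level, by exchanging neighbors. The mergings are already sorted among themselves, and so are the decimations. A decimation which originally precedes a merging also has a lower Ising level. Two neighbors in the wrong order are therefore a merging of $A$ and $B$ at level $\delta$, followed by the decimation of a cluster $C$ with $\rho_C<\delta$. Condition (i) gives $\rho_{A\cup B}>\delta$. Thus $C\ne A\cup B$, and $C$ already exists before the merging. The two steps can be exchanged, for the following reasons.
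\begin{itemize}
\item By $(*)$, all bonds are at least $\delta$ before the two steps. If $C$ is decimated first, the bonds that it generates are at least $2\delta-\rho_C>\delta$. The bond $d_{AB}$ is thus still equal to $\delta$ and still minimal. Property $(*)$ holds for both steps in the new order.
\item In either order, the final bond between $A\cup B$ and another cluster $X$ is
\[
\min\big(d_{AX},\;d_{BX},\;\min(d_{AC},d_{BC})+d_{CX}-\rho_C\big).
\]
The other bonds and the fields do not depend on the order either. The later steps are unaffected.
\end{itemize}

After finitely many exchanges, the sequence is sorted and satisfies $(*)$. Consider a cluster present at a given step. It is eventually merged or decimated, at an Ising level which is not lower than that of the step. By (i) in the first case, and by definition in the second, its field is not lower than the level of the step. Each step therefore selects the smallest of all fields and bonds, so the sorted sequence is the Ising SDRG.
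\end{proof}

The lemma already gives a mapping for each individual sample. Put two marks on every decimated cluster of the Potts flow. If the cluster is a single site, both marks go on that site. If it was formed as $A\cup B$, put one mark in $A$ and one in $B$. Let $n_X$ be the number of marks in $X$, and set $\rho_i=r_i+c\,(1-n_i)$. Equations (\ref{merge}) and (\ref{rho}) give $\rho_X=r_X+c\,(1-n_X)$ for every cluster, by induction. A cluster which takes part in a merging has $n_X\le1$, which gives (i). A decimated cluster has $n_X=2$, which gives (ii).

Every Potts sample thus has the same clusters as an Ising sample whose fields are $h_i/\kappa$, $h_i$ or $\kappa h_i$. However, this Ising sample has to be adjusted for every cluster, however large. The purpose of the next two sections is to use the randomness of the fields to avoid almost all adjustments at large scales.

\section{Distribution of the renormalized fields}

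\subsection{Conditional independence}

The renormalized fields are correlated, but they become independent when the record is given. At level $\Gamma$, let $\beta_C=r_C-\Gamma>0$.

\begin{lemma}\label{indep}
Given the record up to a level $\Gamma$, or up to a given step, the variables $\beta_C$ of the remaining clusters are independent. Their densities $p_C$ are obtained from $D^{-1}e^{-x/D}$ by two operations.

(T) When the level increases by $s$ and $C$ is not decimated, $p_C(x)$ is replaced by $p_C(x+s)/\int_s^\infty p_C$ for $x>0$.

(M) When $A$ and $B$ are merged, $p_{A\cup B}(x)=(p_A*p_B)(x-c)$, where $p_A$ and $p_B$ are taken at the level of the merging.
\end{lemma}

\begin{proof}
We proceed by induction on the steps. The only fields entering Eq.~(\ref{decim}) are levels of decimations, so the current bonds are functions of the record. Let $\delta$ be the smallest one.

The next step is a merging if and only if all fields exceed $\delta$. It is the decimation of $C$ at a level $r<\delta$ if and only if $r_C=r$ and all other fields exceed $r$. No step occurs up to a level $\Gamma<\delta$ if and only if all fields exceed $\Gamma$. Each of these events is an intersection of conditions on single clusters. Conditioning on it preserves independence and acts as (T). Finally, Eq.~(\ref{merge}) reads $\beta_{A\cup B}=\beta_A+\beta_B+c$, which is (M).
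\end{proof}

The density $p_C$ depends only on the current level and on the mergings that formed $C$.

\subsection{Sensitivity to a shift}

Extend each density by zero to negative arguments. Let $\|p\|=\int|dp|$ be its total variation as a function on the real line, jumps included. Writing $y_+=\max(y,0)$, one has
\begin{equation}
\sup p\le\tfrac12\|p\|,\qquad
\int\big[p(x)-p(x+c)\big]_+dx\le\tfrac c2\|p\|,\qquad
\|p_A*p_B\|\le\min(\|p_A\|,\|p_B\|).
\label{bv}
\end{equation}
The first inequality holds because $p$ vanishes at $\pm\infty$. The second holds because $p(x)-p(x+c)$ has zero integral and an $L^1$ norm at most $c\|p\|$. The third holds because a convolution is an average of translates. Define
\begin{equation}
W(\Gamma)=\E\sum_C\|p_C\|,
\end{equation}
where the sum runs over the clusters remaining at level $\Gamma$. This quantity controls all later mergings.

\begin{lemma}\label{tele}
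With $p_A$ and $p_B$ taken at the level of each merging,
\begin{equation}
\E\sum_{\text{\rm mergings above }\Gamma}\big(\|p_A\|+\|p_B\|\big)\le 2W(\Gamma).
\end{equation}
For the sum over all mergings, the bound is $4|V|/D$.
\end{lemma}

\begin{proof}
Fix the record up to the current level $\Gamma'$, and a remaining cluster $C$. Let $\delta$ be the smallest bond, and let $s$ be the minimum of $\delta-\Gamma'$ and of the $\beta_X$ with $X\ne C$. By Lemma~\ref{indep}, $s$ is independent of $\beta_C$.

The cluster $C$ escapes decimation at the next step if and only if $\beta_C>s$, in which case the level increases by $s$. Given $s$, this has probability $P=\int_s^\infty p_C$. Setting $p_C$ to zero below $s$ does not increase its variation, so the norm after operation (T) is at most $\|p_C\|/P$. The factors $P$ cancel in the expectation. Therefore $\sum_C\|p_C\|$ does not increase on average under the truncations and decimations.

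By Eq.~(\ref{bv}), operation (M) lowers this sum by at least
\[
\max(\|p_A\|,\|p_B\|)\ge\tfrac12\big(\|p_A\|+\|p_B\|\big).
\]
The sum remains non-negative and the number of steps is finite, so the first claim follows by adding up the steps. The second follows in the same way, since initially $\|p_i\|=2/D$.
\end{proof}

It remains to show that $W$ is small in comparison with the number of clusters.

\begin{lemma}\label{width}
For $-\theta\le\Gamma_0<\Gamma$,
\begin{equation}
\int_{\Gamma_0}^{\Gamma}W(\Gamma')\,d\Gamma'\le
4\sqrt2\;\frac{\sqrt{c+D}}{D}\;\sqrt{\Gamma-\Gamma_0}\;\bar N(\Gamma_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $G_K$ be a sum of $K$ independent exponential variables of mean $D$. We claim that each $p_C$ is a mixture of the laws of
\begin{equation}
b+G_K,\qquad K\ge1,\qquad 0\le b\le c\,(K-1).
\label{gamma}
\end{equation}
This is true initially, with $K=1$ and $b=0$. It is preserved by both operations.
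\begin{itemize}
\item Operation (M) gives $K=K_A+K_B$ and $b=b_A+b_B+c\le c\,(K-1)$.
\item Operation (T) reweights the mixture. If $s\le b$, it replaces $b$ by $b-s$. If $s>b$, view $G_K$ as the $K$-th point of a Poisson process. Given that fewer than $K$ points lie below $s-b$, the remaining distance is a mixture of variables $G_{K'}$ with $1\le K'\le K$. These have the form (\ref{gamma}) with $b=0$.
\end{itemize}

The density of $G_K$ is unimodal. Its maximum is $1/D$ for $K=1$, and at most $1/\big(D\sqrt{2\pi(K-1)}\big)$ for $K\ge2$ by Stirling's inequality. Its norm is therefore at most $2/(D\sqrt K)$. On the other hand, $b+G_K$ has a mean at most $(c+D)K$, so Jensen's inequality gives $\E\,(b+G_K)^{-1/2}\ge[(c+D)K]^{-1/2}$. Averaging over the mixture, we obtain
\begin{equation}
\|p_C\|\le\frac{2\sqrt{c+D}}{D}\;\E\big[\beta_C^{-1/2}\,\big|\,\text{record}\big].
\label{jensen}
\end{equation}

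Now consider one sample, and write $N=N(\Gamma_0)$. At most $2N$ different clusters exist between the levels $\Gamma_0$ and $\Gamma$. Let $\tau_C$ be the length of the part of $[\Gamma_0,\Gamma]$ in which $C$ exists. Then $\sum_C\tau_C\le N(\Gamma-\Gamma_0)$. While $C$ exists, $\beta_C$ is positive and decreases at unit rate. Using the Cauchy--Schwarz inequality,
\begin{equation}
\int_{\Gamma_0}^\Gamma\sum_C\beta_C^{-1/2}\,d\Gamma'
\le\sum_C2\sqrt{\tau_C}\le2\sqrt2\,N\sqrt{\Gamma-\Gamma_0}.
\end{equation}
Taking the expectation and using Eq.~(\ref{jensen}) completes the proof.
\end{proof}

\subsection{A $q$-independent sum rule}

Lemma~\ref{indep} also leads to an exact identity, which shows that repeated mergings force the disorder to grow. It is not needed for Theorem~\ref{main}.

At a merging, let $u=r_A-\delta$ and $v=r_B-\delta$. We call $u+v=\ln[J_{AB}^2/(h_Ah_B)]$ the \emph{margin} of the merging. It is the quantity to which $c$ is added in Eq.~(\ref{merge}). Starting from a cluster $C$, undo its last merging and choose $A$ or $B$ with probabilities $u/(u+v)$ and $v/(u+v)$. Repeat until a single site is reached. Let $\sigma_C$ be the sum of the inverse margins along this lineage, averaged over the choices:
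\begin{equation}
\sigma_i=0,\qquad \sigma_{A\cup B}=\frac{1+u\,\sigma_A+v\,\sigma_B}{u+v}.
\label{sigma}
\end{equation}

\begin{theorem}\label{sumrule}
For every $q\ge2$, every level and every remaining cluster,
\begin{equation}
\E\big[\sigma_C\,\big|\,\text{\rm record}\big]+p_C(0^+)=\frac1D .
\label{sum}
\end{equation}
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{indep} shows that the pairs $(\beta_C,\sigma_C)$ are independent given the record. Let $w_C(x)=p_C(x)\,\E[\sigma_C\,|\,\text{record},\,\beta_C=x]$. By Eq.~(\ref{gamma}), $p_C$ is bounded and Lipschitz on $(0,\infty)$. We show that
\begin{equation}
w_C=p_C'+p_C/D\qquad\text{almost everywhere on }(0,\infty).
\label{ode}
\end{equation}
Initially both sides vanish. Operation (T) translates $p_C$ and $w_C$ and multiplies them by the same constant, which preserves Eq.~(\ref{ode}).

For a merging, let $P=p_A*p_B$. Differentiating $P(x)=x\int_0^1p_A(xy)\,p_B(x-xy)\,dy$ gives, with $v=x-u$,
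\[
xP'(x)=\int_0^x\big[p_A(u)p_B(v)+u\,p_A'(u)p_B(v)+v\,p_A(u)p_B'(v)\big]\,du .
\]
Adding $xP(x)/D$ and using Eq.~(\ref{ode}) for $A$ and $B$, we find
\[
P'(x)+\frac{P(x)}D=\frac1x\int_0^x\big[p_A(u)p_B(v)+u\,w_A(u)p_B(v)+v\,p_A(u)w_B(v)\big]\,du .
\]
By Eq.~(\ref{sigma}), the right-hand side is $w_{A\cup B}(x+c)$. Since $P(0^+)=0$, the translation by $c$ creates no jump, and Eq.~(\ref{ode}) holds for $A\cup B$. Integrating Eq.~(\ref{ode}) over $(0,\infty)$ gives Eq.~(\ref{sum}).
\end{proof}

However long a lineage is, it therefore contains on average at most $m/D$ mergings with a margin below $m$. The relative corrections $c/(u+v)$ along the whole lineage have a mean sum at most $g$. These statements hold in any dimension, at weak as well as strong disorder.

\section{Mapping onto the Ising model}

Theorem~\ref{main} is now proved. The idea is to replace the Potts rule for the new field by a random rule which has the same conditional distribution, but which usually coincides with the Ising rule.

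\subsection{An auxiliary flow}

The auxiliary flow starts from the same variables $r_i$ and $d_{ij}$ as the Potts flow. It selects its steps and updates its bonds in the same way. Only the field of a new cluster is modified.

Suppose that the conclusion of Lemma~\ref{indep} holds for this flow up to a merging of $A$ and $B$ at level $\delta$. Given the record, including this merging, $u=r_A-\delta$ and $v=r_B-\delta$ are independent with densities $p_A$ and $p_B$. Define
\begin{equation}
\varphi(u)=\begin{cases}u-c,&u>c,\\ u,&0<u\le c,\end{cases}
\qquad S=u+v,\qquad Y=\varphi(u)+\varphi(v).
\end{equation}
The Potts rule would give the new field $\delta+c+S$.

The density of $\varphi(u)$ is at least $p_A(x+c)$ for $x>0$. By Eq.~(\ref{bv}), the laws of $u$ and $\varphi(u)$ are thus at a total variation distance at most $c\|p_A\|/2$. The same holds for $v$. By independence, the densities $f_S$ and $f_Y$ of $S$ and $Y$ satisfy
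\begin{equation}
\epsilon\equiv\int(f_Y-f_S)_+\le\frac c2\big(\|p_A\|+\|p_B\|\big).
\label{eps}
\end{equation}

We use a monotone version of the standard maximal coupling~\cite{Lindvall}. Given $Y$, set $Z=Y$ with probability $\min[1,f_S(Y)/f_Y(Y)]$. Otherwise, let $Z$ be the image of $Y$ under the increasing map that transports the measure $(f_Y-f_S)_+$ onto the measure $(f_S-f_Y)_+$. Both measures have mass $\epsilon$. The difference of their cumulative functions is $\Prob(Y\le x)-\Prob(S\le x)$, which is non-negative because $Y\le S$. The map therefore moves points to the right. We obtain
\begin{equation}
Z\ge Y,\qquad Z\text{ has the law of }S,\qquad \Prob(Z\ne Y)=\epsilon .
\end{equation}
The new field is defined as
\begin{equation}
r_{A\cup B}=\delta+c+Z .
\label{aux}
\end{equation}

Given the record, this field is independent of the others and has the density prescribed by (M). The induction of Lemma~\ref{indep} thus continues, with the same transition probabilities as for the Potts flow. At every level, the record and the remaining fields have the same joint distribution in the two flows. In particular, Lemmas~\ref{tele} and~\ref{width} apply to the auxiliary flow.

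\subsection{Defects}

Start from $\rho_i=r_i-c$. At each merging of the auxiliary flow, make the following increments, each on a site chosen uniformly in the cluster indicated:
\begin{itemize}
\item if $u\le c$, add $c$ to one site of $A$;
\item if $v\le c$, add $c$ to one site of $B$;
\item if $Z>Y$, add $Z-Y$ to one site of $A\cup B$.
\end{itemize}
These increments are the defects, and $x_i$ is the sum of those received by the site $i$. The final values $\rho_i=r_i-c+x_i$ correspond to the fields (\ref{fields}). Statement (b) holds by construction.

To prove (a), we check the hypotheses of Lemma~\ref{reorder}. Let $\rho^0_X$ be the value given by Eq.~(\ref{rho}) when only the increments made up to and including the formation of $X$ are counted. Then $\rho^0_X=r_X-c$. This is true for single sites. If it is true for $A$ and $B$, the first two increments bring their values to $\delta+\varphi(u)$ and $\delta+\varphi(v)$. Hence
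\begin{equation}
\rho^0_{A\cup B}=\delta+\varphi(u)+\varphi(v)+(Z-Y)=\delta+Z=r_{A\cup B}-c .
\end{equation}
All increments are positive, so the final value of a cluster $A$ merged at level $\delta$ satisfies $\rho_A\ge\delta+\varphi(u)>\delta$. This is condition (i). A decimated cluster receives no increment after its formation, so $\rho_C=\rho_C^0=r_C-c$. This is condition (ii).

The Ising SDRG with the fields (\ref{fields}) therefore reproduces the record of the auxiliary flow, with excitation energies multiplied by $\kappa$. Since that record has the Potts distribution, (a) follows.

Finally, we count the defects. By Eq.~(\ref{bv}), $\Prob(u\le c)\le c\|p_A\|/2$, and similarly for $v$. Together with Eq.~(\ref{eps}), this shows that a merging creates on average at most $c\,(\|p_A\|+\|p_B\|)$ defects, given the record up to that merging. Lemma~\ref{tele} then bounds the mean total number by $4c|V|/D=4g|V|$, and gives
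\begin{equation}
\Ndef(\Gamma')\le2c\,W(\Gamma')
\end{equation}
at every level $\Gamma'$. The function $\Ndef$ is non-increasing. Averaging over $\Gamma'\in[\Gamma_0,\Gamma]$ and using Lemma~\ref{width}, we get
\begin{equation}
\Ndef(\Gamma)\le 8\sqrt2\;\frac{c\sqrt{c+D}}{D}\;\frac{\bar N(\Gamma_0)}{\sqrt{\Gamma-\Gamma_0}} .
\end{equation}
Since $8\sqrt2<12$, this gives Eq.~(\ref{bound}) and completes the proof of Theorem~\ref{main}. \hfill$\square$

\section{Critical behavior}

\subsection{Irrelevance of the number of states}

Statement (a) of Theorem~\ref{main} holds for every lattice size and every admissible $\theta$. The Potts model and the Ising model with defects therefore have the same exponents $d_f$ and $\psi$, whenever these exist. They also have the same exponent $\nu$, defined for instance by the dependence on $\theta$ of the probability that a cluster spans the sample. Statement (c) shows that the defects play no role at the end of the flow.

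\begin{corollary}\label{switch}
Run the Potts SDRG up to the level $\Gamma$. Then multiply the remaining fields $h_C$ by $\kappa$, continue with the Ising rules, and divide the subsequent excitation energies by $\kappa$. For any event concerning the system at level $\Gamma$ and the complete record, the probabilities in this procedure and in the Potts SDRG differ by at most the right-hand side of Eq.~(\ref{bound}).
\end{corollary}

\begin{proof}
Use the auxiliary flow, which has the Potts distribution. With probability at least $1-\Ndef(\Gamma)$, it creates no defect above $\Gamma$. On this event, the verification of section V\,B applies to the renormalized graph at level $\Gamma$, with initial values $\rho_C=r_C-c$ and no increments. By Lemma~\ref{reorder}, the Ising continuation then coincides with that of the auxiliary flow.
\end{proof}

No scaling hypothesis has been made so far. At an IDFP with exponent $\psi>0$, the density of clusters decays as $\Gamma^{-d/\psi}$~\cite{Motrunich}. Only the corresponding upper bound is needed.

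\begin{corollary}\label{idfp}
Consider the Potts SDRG on a $d$-dimensional lattice of side $L$, with $\theta\ge0$. Suppose that $\bar N(\Gamma)\le aL^d\,\Gamma^{-d/\psi}$ for $1\le\Gamma\le L^\psi$. Then, for $2\le\Gamma\le L^\psi$, both $\Ndef(\Gamma)$ and the error in Corollary~\ref{switch} are at most
\begin{equation}
a'\,L^d\,\Gamma^{-d/\psi-1/2},\qquad a'=12\cdot2^{\,d/\psi+1/2}\,a\,g\sqrt{(1+g)D}.
\label{rate}
\end{equation}
\end{corollary}

\begin{proof}
Take $\Gamma_0=\Gamma/2$ in Eq.~(\ref{bound}).
\end{proof}

The scaling regime corresponds to $\Gamma=tL^\psi$ with $t>0$ fixed and arbitrarily small. There, the error (\ref{rate}) is ${\cal O}(L^{-\psi/2})$, and the shift $c$ of the fields vanishes in units of $L^\psi$. In the scaling limit, \emph{the flow at any Potts IDFP is thus generated by the Ising rules alone}. This concerns the whole joint distribution of the clusters, their moments and their energies.

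The error already tends to zero for $\Gamma\gg L^{2d\psi/(2d+\psi)}$. At that threshold, the scaling form of $\bar N$ corresponds to $L^{d\psi/(2d+\psi)}$ remaining clusters. The number of steps described by the Ising rules therefore grows as a power of $L$.

The exponent $1/2$ in Corollary~\ref{switch} cannot be improved in a bound valid for all graphs. Take two chains of $n$ sites, with internal couplings $J=h_{\max}$, and join them by one bond $\delta=-\theta+c(n-1)+Dn$. Each chain immediately becomes a cluster with field $-\theta+c(n-1)+G_n$. Choose $\Gamma_0=-\theta$ and $\Gamma=-\theta+Dn/2$, so that $N(\Gamma_0)=2$. The Potts rules merge the two clusters if both variables $G_n$ exceed $Dn$. The procedure of Corollary~\ref{switch} merges them if both exceed $Dn+c$. By Stirling's formula, the two probabilities differ asymptotically by $g/\sqrt{2\pi n}$, which is of order $(\Gamma-\Gamma_0)^{-1/2}$.

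\subsection{Scaling corrections}

An elementary remark completes the comparison with the simulations. In Ref.~\cite{AC1}, the couplings $J_{ij}$ are independent with a density proportional to $J^{-\Delta}$ on $(0,1)$, so the $d_{ij}$ are also exponential with mean $D$. Equations (\ref{merge}) and (\ref{decim}) are invariant when $r$, $d$ and $c$ are all divided by $D$. For every $L$, the distribution of the record, with levels in units of $D$, thus depends only on $\theta/D$ and on
\begin{equation}
g=(1-\Delta)\ln(q/2).
\end{equation}

Changing $q>2$ is therefore exactly equivalent to changing the strength of the disorder. For example, $q=50$ with $\Delta=1/2$ is the same problem as $q=10$ with $\Delta=0$. This accounts for the observation of Ref.~\cite{AC1} that the effective exponent $d_f$ for $q=50$ moves towards those of smaller $q$ when the disorder is increased. For $q=2$, the statistics of the clusters at fixed $\theta/D$ do not depend on $\Delta$ at all.

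\section{Conclusions}

The SDRG of the random $q$-state Potts model has been shown to be equal in distribution to that of an Ising model with defects, on any lattice and for any $q$. The explicit bound (\ref{bound}) on the defects and the sum rule (\ref{sum}) hold without any assumption on the flow. At an IDFP, the bound implies that $q$ is irrelevant, with an error at most of order $L^{-\psi/2}$. This extends to all dimensions, in a quantitative form, the irrelevance found for the chain in Ref.~\cite{SM} and tested numerically in 2D and 3D in Refs.~\cite{Kang,AC1}.

The limits of the result are the following. It concerns the SDRG with the maximum rule, as do the simulations of Ref.~\cite{AC1}, and not the exact spectrum of the Hamiltonian. The power-law decay of the cluster density is a hypothesis of Corollary~\ref{idfp}. Most importantly, it is not proved that the Ising model with defects has the same exponents as the Ising model with independent fields. This is a question about the universality of the Ising fixed point, and to our knowledge such universality has not been proved in $d\ge2$ even between two distributions of independent couplings.

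The bound (\ref{rate}) indicates why a positive answer is expected. In the usual scaling picture, the flow up to the level $\Gamma$ involves distances up to $\ell\sim\Gamma^{1/\psi}$. The defects that can carry correlations beyond $\ell$ then have a density ${\cal O}(\ell^{-d-\psi/2})$, and a region of size $\ell$ typically contains none. This decay is faster than the Weinrib--Halperin threshold $\ell^{-2/\nu}$~\cite{WH}, since $\nu\ge2/d$~\cite{CCFS}. This last argument is heuristic and has not been used above.

The proofs rely on $\kappa\ge1$. They do not cover the clock model with $q>4$, for which the rules can generate couplings larger than the one just eliminated~\cite{AC2}. Whether a similar representation exists in that case is left open.

\end{document}
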